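\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Cone}{\mathcal{C}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Shy shadows by small flows]{Shadows of partially hyperbolic sets
are shy: a proof by small flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega$ be a partially hyperbolic set of a compact map of a Banach space
whose derivatives have dense image. Smania proved that if the shadow of $\Omega$
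has transversal empty interior, then a generic family meets the preimages of a
smaller shadow in a null set of parameters. We give a short proof, in both the
real and the complex case. Constant unstable vectors, pulled back by high
iterates of the map, give small vector fields of bounded divergence on a
finite-dimensional parameter space. Their flows almost preserve any compact set,
as in Steinhaus's theorem on difference sets. This replaces the graph transform,
the dynamical balls and the covering argument. The proof uses neither an
auxiliary strong norm nor surjectivity on $\Omega$.
\end{abstract}

\subjclass[2020]{37D30, 37L45, 46T20}
\keywords{shy set, $\Gamma$-null set, partially hyperbolic, compact map,
Banach space, Liouville's formula}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction.}

An infinite-dimensional Banach space has no Lebesgue measure, so the claim that
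some behaviour is exceptional needs an interpretation. One can ask that it occur
at almost no parameter of a generic family, which leads to the $\Gamma$-null
sets of Lindenstrauss and Preiss \cite{lp}. One can also ask that a single
measure vanish on all translates of the exceptional set. Such sets are called
Haar null by Christensen \cite{ch} and shy by Hunt, Sauer and Yorke \cite{hsy}.

The behaviour considered here is that of an orbit which eventually follows a
given invariant set. In finite dimension, Bowen \cite{bowen} showed that a basic
set of a $C^2$ diffeomorphism attracts a set of positive volume only if it is an
attractor (see Bowen and Ruelle \cite{br} for flows). Alves and Pinheiro
\cite{ap} showed that, for partially hyperbolic sets, positive volume forces the
presence of an unstable disc; see also \cite{aapp}. Xia \cite{xia} and Zhang
\cite{zhang} obtained results of this kind from the dynamical density points of
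Pugh and Shub \cite{ps}. Smania \cite{smania} proved the corresponding theorem
for compact maps of Banach spaces. By applying it to renormalization, he showed
that solenoidal attractors of bounded combinatorics occur at almost no parameter
of a generic analytic family of multimodal maps \cite{solenoid}.

We give a new proof of Theorems 1 and 2 of \cite{smania}. The only earlier proof
we know is the original one. It iterates graphs with estimates in two norms, and
shows that the shadow leaves holes of definite measure in every iterated graph.
It then compares several measures on these graphs, pulls the holes back to
dynamical balls, and sums over a maximal separated set using a doubling
estimate. The finite-dimensional proofs cited above also rest on a covering
argument or a density theorem for dynamically defined sets. Ordinary Lebesgue
density points are of no direct use, because these sets can be arbitrarily
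eccentric.

We avoid such sets altogether. Let $g$ be a family transversal to the horizontal
directions, $f$ a suitable iterate of the map, and $P$ the projection onto an
unstable space. For an unstable vector $v$, consider the vector field
$$X_v=\big(P\,D(f^k\circ g)\big)^{-1}v$$
on the parameter space of $g$. It has size $O(2^{-k})$ and divergence $O(1)$. So
its time-one map is close to the identity, and its Jacobian is bounded below.
Such a map sends most of a compact set $K$ of positive measure into $K$, because
a thin neighbourhood of $K$ has little room outside $K$. If $g(K)$ lies in the
shadow, we obtain a parameter which is sent into $K$ for most $v$. As $v$
varies, the images under $f^k\circ g$ sweep out a disc of fixed size, most of
which lies in the shadow. A limit of these discs contradicts the hypothesis.

The only dynamical estimate needed is a computation of derivatives along one
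finite orbit (Proposition \ref{fields}). No graph is iterated and no measure is
put on a submanifold. Our tools are the theorems of Fubini and Arzel\`a--Ascoli,
the inverse function theorem, and the basic theory of ordinary differential
equations in finite dimension.

Several ideas are borrowed. The argument with a thin neighbourhood is
Stromberg's proof \cite{stromberg} of Steinhaus's theorem, with flows in place
of translations. Conjugating an unstable translation to a map near the identity
is the mechanism of the Mautner phenomenon \cite{mautner}. Producing a disc in a
closed set as a limit of almost full discs is the strategy of
\cite{ap,aapp,zhang}. Proposition \ref{fields} is an infinitesimal form of the
usual curvature and distortion bounds; compare \cite[Section 2]{abv} and
\cite[Section 5]{smania}. Finally, Sections \ref{null} and \ref{proof} condense
Smania's passage from transversal to generic families, which has antecedents in
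\cite{hsy,lp,lpt}. Our contribution is the use of the flows of $X_v$, which both
construct the discs and show that they are almost full.

\section{Statement of the main results.}\label{statement}

Let $\B$ be a Banach space over $\K=\mathbb{R}$ or $\mathbb{C}$. We call a map
{\bf smooth} if it is $C^2$ in the Fr\'echet sense when $\K=\mathbb{R}$, and
complex analytic when $\K=\mathbb{C}$. Let $\R\colon V\to\B$ be smooth on an
open set $V\subset\B$, and let $\Omega\subset V$ be a nonempty compact set with
$\R\Omega\subset\Omega$. We say that $\R$ is {\bf compact near $\Omega$} if some
neighbourhood of $\Omega$ has relatively compact image.

The set $\Omega$ is {\bf partially hyperbolic} if there are splittings
$\B=E^u_G\oplus E^h_G$, $G\in\Omega$, with $\dim_\K E^u_G=n<\infty$, such that
\begin{itemize}
\item[i.] the projection $P_G$ onto $E^u_G$ along $E^h_G$ is bounded and depends
continuously on $G$ in the operator norm;
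\item[ii.] $D_G\R$ maps $E^u_G$ into $E^u_{\R G}$ and $E^h_G$ into $E^h_{\R G}$;
\item[iii.] there are $n_0\geq1$ and $\theta>1$ such that, for all $G\in\Omega$
and $v\in E^u_G$,
$$|D_G\R^{n_0}v|\geq\theta\max\big\{1,\|D_G\R^{n_0}|_{E^h_G}\|\big\}\,|v|.$$
\end{itemize}
The {\bf $\delta$-shadow} of $\Omega$ is
$W^s_\delta(\Omega)=\bigcup_{G\in\Omega}W^s_\delta(G)$, where
$$W^s_\delta(G)=\{x\colon \R^ix\text{ is defined and }|\R^ix-\R^iG|\leq\delta
\text{ for all }i\geq0\}.$$
It has {\bf transversal empty interior} if, for some $\delta'>0$, the set
$M\cap W^s_\delta(\Omega)$ has empty interior in $M$ whenever $G\in\Omega$ and
$M\subset V$ is an embedded $n$-dimensional manifold with
$$\diam M+\dist(M,G)<\delta',\qquad T_xM\oplus E^h_G=\B\quad(x\in M).$$
Here $M$ is of class $C^{1+Lip}$ if $\K=\mathbb{R}$, and complex analytic if
$\K=\mathbb{C}$.

We use the spaces of families of \cite{smania}. Put $I=[-1,1]$ and let $p\geq1$.
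\begin{itemize}
\item For $r\in\{0,1,\dots,\infty\}$, the spaces $C^r(I^p,\B)$ and
$\Gamma^r(\B)$ consist of the continuous maps on $I^p$, respectively
$I^{\mathbb{N}}$, with continuous partial derivatives up to order $r$.
Convergence means uniform convergence of the maps and of each of these
derivatives.
\item For complex $\B$, the spaces $C^\omega(\overline{\mathbb{D}}^p,\B)$ and
$\Gamma^\omega(\B)$ consist of the continuous maps on $\overline{\mathbb{D}}^p$,
respectively $\overline{\mathbb{D}}^{\mathbb{N}}$, that are holomorphic on
$\mathbb{D}$ in each variable. They carry the supremum norm.
\item For real $\B$ and $r=\omega_{\mathbb{R}}$, take the maps of the previous
item that have values in the complexification of $\B$ and commute with
conjugation. Restrict them to $I^p$ or $I^{\mathbb{N}}$, and keep their norm.
\end{itemize}
In each case $m$ denotes the product of the normalized Lebesgue measures on the
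parameter space. A Borel set $\Theta\subset\B$ is {\bf $\mathcal{F}$-null}, for
one of these spaces $\mathcal{F}$, if $m(\gamma^{-1}\Theta)=0$ for a residual
set of $\gamma\in\mathcal{F}$. It is {\bf shy} if some compactly supported Borel
probability measure vanishes on all its translates.

\begin{thm}\label{main}
Let $\K=\mathbb{R}$. Let $\R$ be smooth, and compact near a partially hyperbolic
set $\Omega$. Assume that, for some $\delta>0$,
\begin{itemize}
\item[A.] $W^s_\delta(\Omega)$ has transversal empty interior;
\item[B.] $D_x\R^i$ has dense image whenever $i\geq0$ and
$x\in\R^{-i}W^s_\delta(\Omega)$.
\end{itemize}
Then for all small $\eta>0$ the set
$$\Theta=\bigcup_{i\geq0}\R^{-i}W^s_\eta(\Omega)$$
is shy. It is also $\Gamma^r(\B)$-null and $C^r(I^p,\B)$-null, for every $p$ and
every $r\in\{0,1,\dots,\infty,\omega_{\mathbb{R}}\}$.
\end{thm}

\begin{thm}\label{main2}
Under the same assumptions with $\K=\mathbb{C}$, for all small $\eta>0$ the set
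$\Theta$ is $\Gamma^\omega(\B)$-null and
$C^\omega(\overline{\mathbb{D}}^p,\B)$-null for every $p$. It also satisfies the
conclusions of Theorem \ref{main} in the real Banach space underlying $\B$.
\end{thm}

\begin{rem}
These statements contain Theorems 1 and 2 of \cite{smania}. There it is assumed
that $\R\Omega=\Omega$ and that $\R$ is strongly compact, that is, $C^2$ as a
map into a Banach space $\B_1$ compactly included in $\B$. Such a map is bounded
in $\B_1$ on a neighbourhood of the compact set $\Omega$, so it is compact near
$\Omega$.
\end{rem}

\section{Null sets and translations.}\label{null}

In this section $\B$ is separable. Choose vectors $e_1,e_2,\dots$ with
$\sum_l|e_l|<\infty$ whose linear span $\mathcal{E}$ is dense. Let $\mu$ be the
distribution of $\sum_l s_le_l$, where the $s_l$ are independent and uniformly
distributed in the closed unit ball of $\K$. This measure has compact support.
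It gives positive mass to every ball centred at $0$, since the tails of the
series are uniformly small.

\begin{lem}\label{shy}
Let $\Theta\subset\B$ be a Borel set such that
\begin{itemize}
\item[(H)] for each $x\in\Theta$ there are an open set $Y\ni x$ and a linear map
$J\colon\K^n\to\mathcal{E}$ for which $\{t\in\K^n\colon y+Jt\in Y\cap\Theta\}$
is Lebesgue null for all $y\in\B$.
\end{itemize}
Then $\mu(\Theta-y)=0$ for all $y\in\B$.
\end{lem}

\begin{proof}
Countably many of the sets $Y$ cover $\Theta$, so we may assume
$\Theta\subset Y$. Write $Jt=\sum_{l\leq N}(J_0t)_l\,e_l$ with
$J_0\colon\K^n\to\K^N$ linear. Given $y$, let
$$\Sigma=\Big\{s\in\K^N\colon y+\sum_{l\leq N}s_le_l\in\Theta\Big\}.$$
By (H), for every $s$ we have $s+J_0t\notin\Sigma$ for almost every $t$. By
Fubini's theorem some translate $\Sigma-J_0t$ is null, and hence so is $\Sigma$.
Now replace $y$ by $y+\sum_{l>N}s_le_l$ and integrate over $(s_l)_{l>N}$.
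\end{proof}

\begin{lem}\label{residual}
Let $\Theta$ be a countable union of closed sets, with $\mu(\Theta-y)=0$ for all
$y$. Then $\Theta$ is $\mathcal{F}$-null for each of the spaces $\mathcal{F}$ of
Section \ref{statement}.
\end{lem}

\begin{proof}
We show that $\{\gamma\in\mathcal{F}\colon m(\gamma^{-1}\Theta)=0\}$ is a dense
$G_\delta$. For any $\gamma\in\mathcal{F}$,
$$\int m\big((\gamma+z)^{-1}\Theta\big)\,d\mu(z)
=\int\mu\big(\Theta-\gamma(t)\big)\,dm(t)=0.$$
So $m((\gamma+z)^{-1}\Theta)=0$ for some arbitrarily small $z\in\B$. Since
$\gamma+z\to\gamma$ in $\mathcal{F}$ as $z\to0$, our set is dense.

Next let $F$ be closed and $m(\gamma^{-1}F)<a$. Then
$m\{t\colon\dist(\gamma(t),F)\leq h\}<a$ for some $h>0$, so
$m(\tilde\gamma^{-1}F)<a$ whenever $\sup|\tilde\gamma-\gamma|\leq h$. Thus
$\{\gamma\colon m(\gamma^{-1}F)<a\}$ is open in $\mathcal{F}$. Our set is a
countable intersection of such sets.
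\end{proof}

\section{Cones and transversal families.}\label{cones}

From now on we assume the hypotheses of Theorem \ref{main} or Theorem
\ref{main2}. Assumption A forces $n\geq1$, since otherwise it fails for
$M=\{G\}$. Put
$$\Lambda=1+2\max_{G\in\Omega}\|P_G\|\geq3.$$
Choose $q$ with $\theta^q\geq2\Lambda$, and define
$$f=\R^{qn_0},\qquad\kappa(x,G)=\max\big\{1,\|D_xf|_{E^h_G}\|\big\}.$$
Multiplying the inequalities iii along an orbit, we get
\begin{equation}\label{dom}
|D_Gf\,v|\geq2\Lambda\,\kappa(G,G)\,|v|\qquad(G\in\Omega,\ v\in E^u_G).
\end{equation}
Fix $\epsilon\in(0,1]$; the value $\epsilon=1$ suffices except in Remark
\ref{weak}. The {\bf unstable cone} at $G$ is
$\Cone_G=\{w\in\B\colon|w-P_Gw|\leq\epsilon|P_Gw|\}$. Note that
\begin{equation}\label{two}
|w|\leq2|P_Gw|\qquad(w\in\Cone_G).
\end{equation}

\begin{lem}\label{cone}
There are $\rho,b>0$ with the following properties.
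\begin{itemize}
\item[A.] The map $f$ is defined on $U=\{x\colon\dist(x,\Omega)<\rho\}$, the set
$f(U)$ is relatively compact, and $\|D^2f\|\leq b$ on $U$.
\item[B.] If $G,G'\in\Omega$, $|x-G|<\rho$, $|f(x)-G'|<\rho$ and $w\in\Cone_G$,
then
$$D_xf\,w\in\Cone_{G'},\qquad|P_{G'}D_xf\,w|\geq\Lambda\,\kappa(x,G)\,|P_Gw|.$$
\end{itemize}
\end{lem}

\begin{proof}
Item A holds for small $\rho$ by continuity, because $\Omega$ is compact and
forward invariant and $\R$ is compact near $\Omega$. For B we may assume
$|P_Gw|=1$, so that $|w|\leq2$. Consider the three numbers
$$\alpha=|P_{G'}D_xf\,w|,\qquad\beta=|(\Id-P_{G'})D_xf\,w|,\qquad
\kappa=\kappa(x,G)\geq1.$$
When $(x,G')=(G,f(G))$, invariance of the splitting and \eqref{dom} give
$\alpha\geq2\Lambda\kappa$ and $\beta\leq\epsilon\kappa$. In general,
$\|D_xf-D_Gf\|$ and $\|P_{G'}-P_{f(G)}\|$ tend to $0$ uniformly as $\rho\to0$,
since $\Omega$ is compact. So the three numbers are uniformly close to their
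values at $(G,f(G))$. For small $\rho$ we obtain $\alpha\geq\Lambda\kappa$ and
$\beta\leq2\epsilon\kappa\leq\epsilon\alpha$.
\end{proof}

Let $\delta'$ be given by assumption A. Fix $\eta>0$ with
$4\eta<\min\{\rho,\delta,\delta'\}$, and put
$$W=W^s_\eta(\Omega)\subset W^s_\delta(\Omega).$$
Clearly $f(W)\subset W$. The set $W$ is closed in $\B$. Indeed, let
$x_l\in W^s_\eta(G_l)$ converge to $x$, and pass to a subsequence with
$G_l\to G$. By induction on $i$, the point $\R^ix$ is defined, is the limit of
$\R^ix_l$, and lies within $\eta$ of $\R^iG$, hence in $U\subset V$.

A {\bf transversal family} is a smooth map $g\colon O\to\B$, with
$O\subset\K^n$ open, for which there is $G_0\in\Omega$ such that, for all
$t\in O$,
$$|g(t)-G_0|<\rho,\qquad D_tg\text{ is injective},\qquad
\im D_tg\subset\Cone_{G_0}.$$
We write $g_k=f^k\circ g$ wherever this is defined. Lebesgue measure on $\K^n$
is denoted by $\vol$. Traces, divergences and Jacobians are always taken over
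$\mathbb{R}$.

\section{Vector fields on the parameter space.}

Fix a transversal family $g\colon O\to\B$, an open set $O'$ with compact closure
in $O$, and $G\in\Omega$. For $k\geq1$ consider the open set
$$O_k=\{t\in O'\colon g_j(t)\in U\text{ for }0\leq j<k,\
|g_k(t)-G|<\rho\}.$$

\begin{prop}\label{fields}
On $O_k$ we have $\im Dg_k\subset\Cone_G$, and $P_GDg_k\colon\K^n\to E^u_G$ is
invertible. There is $C$, independent of $k$ and $v$, such that the $C^1$ vector
fields
$$X_v=(P_GDg_k)^{-1}v,\qquad v\in E^u_G,$$
have the following properties on $O_k$.
\begin{itemize}
\item[A.] $|X_v|\leq C2^{-k}|v|$, and $|Dg_j\,X_v|\leq2|v|$ for $0\leq j\leq k$.
\item[B.] The derivative of $S=Dg_k\,(P_GDg_k)^{-1}$ in the direction $X_v$ has
norm at most $C|v|$.
\item[C.] $|\dv X_v|\leq C|v|$.
\end{itemize}
\end{prop}

\begin{proof}
Fix $t\in O_k$. Take $G_0$ from the definition of $g$, put $G_k=G$, and for
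$0<j<k$ pick $G_j\in\Omega$ with $|g_j(t)-G_j|<\rho$. These inequalities persist
near $t$, so we keep the points $G_j$ and the projections $P_j=P_{G_j}$ fixed
when we differentiate.

Put $A_j=P_jDg_j\colon\K^n\to E^u_{G_j}$. By \eqref{two}, $A_0$ is injective. By
Lemma \ref{cone}.B and induction, $\im Dg_j\subset\Cone_{G_j}$ and $A_j$ is
injective, hence invertible, for all $j\leq k$. This proves the first assertion.
Near $t$, the operators
$$S_j=Dg_j\,A_j^{-1},\qquad L_j=A_{j+1}A_j^{-1}$$
are $C^1$ functions of the parameter. With $\kappa_j=\kappa(g_j,G_j)$, they
satisfy
\begin{equation}\label{basic}
P_jS_j=\Id,\qquad\|S_j\|\leq2,\qquad\|L_j^{-1}\|\leq\frac1{\Lambda\kappa_j}.
\end{equation}

Let $w=X_v(t)$, and let a prime denote the derivative at $t$ in the direction
$w$. The numbers $\ell_j=|A_j(t)w|$ satisfy
$$\ell_k=|v|,\qquad2\ell_j\leq\ell_{j+1},\qquad|D_tg_j\,w|\leq2\ell_j.$$
The functions $A_0$, $A_0^{-1}$ and $S_0$ are $C^1$ on all of $O$, and
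$\overline{O'}\subset O$ is compact. So there is $C_1\geq4b$, independent of
$k$, $t$ and $v$, such that
$$\max\big\{|w|,\ \|S_0'\|,\ \|A_0'A_0^{-1}\|\big\}\leq C_1\ell_0.$$
Since $\ell_0\leq2^{-k}|v|$, this proves A.

The chain rule gives $S_{j+1}L_j=(D_{g_j}f)\,S_j$. Differentiate, and multiply
on the right by $L_j^{-1}$:
\begin{equation}\label{key}
S_{j+1}'+S_{j+1}L_j'L_j^{-1}
=\big((D_{g_j}f)'\,S_j+(D_{g_j}f)\,S_j'\big)L_j^{-1}.
\end{equation}
Call this operator $Z_j$. By \eqref{basic} we have $P_jS_j'=0$, so $S_j'$ takes
values in $E^h_{G_j}$, where $D_{g_j}f$ has norm at most $\kappa_j$. Also
$\|(D_{g_j}f)'\|\leq2b\ell_j$. The right side of \eqref{key} therefore gives
$$\Lambda\|Z_j\|\leq4b\ell_j+\|S_j'\|.$$
Applying $P_{j+1}$ to the left side, we find
$$L_j'L_j^{-1}=P_{j+1}Z_j,\qquad S_{j+1}'=(\Id-S_{j+1}P_{j+1})Z_j.$$
By the choice of $\Lambda$, both operators have norm at most $\Lambda\|Z_j\|$.
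If $\|S_j'\|\leq C_1\ell_j$, this is at most
$2C_1\ell_j\leq C_1\ell_{j+1}$. So by induction
\begin{equation}\label{both}
\|S_{j+1}'\|\leq C_1\ell_{j+1},\qquad
\|L_j'L_j^{-1}\|\leq C_1\ell_{j+1}\qquad(0\leq j<k).
\end{equation}
Since $S=S_k$, the first inequality proves B.

For C, the symmetry of second derivatives gives
$$D_tX_v\,u=-A_k^{-1}P_kD_t^2g_k(u,w)=-A_k^{-1}A_k'u.$$
Moreover $A_{j+1}'A_{j+1}^{-1}=L_j'L_j^{-1}+L_j(A_j'A_j^{-1})L_j^{-1}$. Hence
$$-\dv X_v(t)=\tr(A_k'A_k^{-1})
=\tr(A_0'A_0^{-1})+\sum_{j<k}\tr(L_j'L_j^{-1}).$$
These operators act on spaces of real dimension at most $2n$, and their
eigenvalues are bounded by their norms. By \eqref{both},
$|\dv X_v(t)|\leq2nC_1\sum_{j\leq k}\ell_j\leq4nC_1|v|$. Thus $C=4nC_1$ works.
\end{proof}

\section{A disc inside the shadow.}

\begin{prop}\label{disc}
Let $g\colon O\to\B$ be a transversal family with $\vol(g^{-1}W)>0$. Then there
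are $G\in\Omega$ and a $C^{1+Lip}$ map
$\psi\colon\{v\in E^u_G\colon|v|<\eta/2\}\to\B$, complex analytic if
$\K=\mathbb{C}$, whose image lies in $W$ and which satisfies
\begin{equation}\label{graph}
|\psi(0)-G|\leq2\eta,\qquad P_G\big(\psi(v)-\psi(0)\big)=v,\qquad
\im D_v\psi\subset\Cone_G.
\end{equation}
\end{prop}

\begin{proof}
Choose a compact set $K\subset g^{-1}W$ of positive measure, and an open set
$O'\supset K$ with compact closure in $O$. For every $k$ we have
$g_k(K)\subset W$. The set $W$ is covered by finitely many balls of radius
$2\eta$ with centres in $\Omega$. So there are $a>0$ and one of these centres,
$G$, such that
$$K_k=\{t\in K\colon|g_k(t)-G|\leq2\eta\}$$
has measure at least $a$ for infinitely many $k$. We consider only these $k$.
Apply Proposition \ref{fields} to $g$, $O'$ and $G$, and put
$$N_k=\{t\in\K^n\colon\dist(t,K)\leq C\eta2^{-k}\},\qquad
\mathbb{B}=\{v\in E^u_G\colon|v|<\eta\}.$$
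We take $k$ so large that $N_k\subset O'$. Since $K$ is compact,
$\vol(N_k\setminus K)\to0$.

\medskip\noindent{\it Step I. The flows exist up to time one.}
Let $v\in\mathbb{B}$ and follow the trajectory of $X_v$ in $O_k$ from a point of
$K_k$, for a time at most one. By Proposition \ref{fields}.A it moves by at most
$C\eta2^{-k}$, and its image under each $g_j$, $j\leq k$, moves by at most
$2\eta$. So it stays in
$$\{t\in N_k\colon\dist(g_j(t),\Omega)\leq3\eta\text{ for }0\leq j<k,\
|g_k(t)-G|\leq4\eta\}.$$
Since $4\eta<\rho$, this is a compact subset of $O_k$. Hence the time-one map
$\Phi_v$ of $X_v$, which depends on $k$, is defined on a neighbourhood of $K_k$,
and $\Phi_v(K_k)\subset N_k$. It is a $C^1$ diffeomorphism onto its image, and
$\Phi_v(t)$ is continuous in $(v,t)$.

\medskip\noindent{\it Step II. They almost preserve $K$.}
By Liouville's formula, the Jacobian of $\Phi_v$ is the exponential of the
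integral of $\dv X_v$ along the trajectory. By Proposition \ref{fields}.C it is
at least $e^{-C\eta}$. Therefore
\begin{equation}\label{steinhaus}
\vol\{t\in K_k\colon\Phi_v(t)\notin K\}\leq e^{C\eta}\vol(N_k\setminus K)
\qquad(v\in\mathbb{B}).
\end{equation}
Let $\nu$ be normalized Lebesgue measure on $\mathbb{B}$. Integrating
\eqref{steinhaus} with respect to $\nu$ and using Fubini's theorem, we find
$t_k\in K_k$ such that
\begin{equation}\label{full}
\nu\{v\in\mathbb{B}\colon\Phi_v(t_k)\notin K\}
\leq a^{-1}e^{C\eta}\vol(N_k\setminus K)\longrightarrow0.
\end{equation}

\medskip\noindent{\it Step III. They sweep out discs.}
For $v\in\mathbb{B}$ define
$$\sigma_k(v)=\Phi_v(t_k),\qquad\psi_k(v)=g_k(\sigma_k(v))\in f(U).$$
Since $P_GDg_k\,X_v=v$, we have $P_Gg_k(\sigma_k(v))=P_Gg_k(t_k)+v$. Thus
$\sigma_k$ is a continuous right inverse of the local diffeomorphism
$P_G(g_k-g_k(t_k))$. It is therefore smooth, with
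$D_v\sigma_k\,u=X_u(\sigma_k(v))$, and $D\psi_k=S\circ\sigma_k$. It follows that
$\psi_k$ satisfies \eqref{graph}, that $\|D\psi_k\|\leq2$ by \eqref{two}, and
that $D\psi_k$ is $C$-Lipschitz by Proposition \ref{fields}.B.

\medskip\noindent{\it Step IV. The limit.}
As $f(U)$ is relatively compact, the Arzel\`a--Ascoli theorem gives a
subsequence of $(\psi_k)$ that converges uniformly on $\mathbb{B}$ to a map
$\psi$. For $|v|<\eta/2$ and $0<h<\eta/2$, Taylor's formula gives
$$\|D_v\psi_k-D_v\psi_l\|\leq\frac2h\sup_{\mathbb{B}}|\psi_k-\psi_l|+Ch.$$
So along the subsequence the derivatives converge uniformly on $|v|<\eta/2$. On
this ball $\psi$ is $C^{1+Lip}$ and satisfies \eqref{graph}. Its derivative is
$\K$-linear, so $\psi$ is complex analytic if $\K=\mathbb{C}$.

Suppose that $\psi(v_0)\notin W$ for some $v_0$. Since $W$ is closed, there is a
ball around $v_0$ on which $\psi_k$ avoids $W$ for all large $k$ in the
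subsequence. Since $g_k(K)\subset W$, we have $\Phi_v(t_k)\notin K$ for all $v$
in that ball. This contradicts \eqref{full}.
\end{proof}

\begin{cor}\label{zero}
Every transversal family $g$ satisfies $\vol(g^{-1}W)=0$.
\end{cor}

\begin{proof}
Otherwise let $M\subset W\subset W^s_\delta(\Omega)$ be the image of the map
$\psi$ of Proposition \ref{disc}. By \eqref{graph}, $M$ is a translate of the
graph of a function from a ball of $E^u_G$ to $E^h_G$. So it is an embedded
$n$-dimensional manifold of the required regularity, transversal to $E^h_G$.
Since $\|D\psi\|\leq2$, we have $\diam M+\dist(M,G)\leq4\eta<\delta'$. This
contradicts assumption A.
\end{proof}

\begin{rem}\label{weak}
Section 4 of \cite{smania} weakens assumption A. It tests only small
$C^{1+Lip}$ (or complex analytic) graphs over $E^u_{G'}$ that have slope at most
some $\epsilon_0>0$ and are centred at a point of $W^s_{\delta_0}(G')$, for some
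$\delta_0>0$. This is also enough here. Take $\epsilon<\epsilon_0$ and
$\eta\leq\delta_0$, and choose $G'\in\Omega$ with $\psi(0)\in W^s_\eta(G')$.
Then $|G-G'|\leq3\eta$. If $\eta$ is small, the uniform continuity of the
projections puts $\Cone_G$ inside the cone of width $\epsilon_0$ at $G'$. By the
inverse function theorem, $M$ is then such a graph near $\psi(0)$.
\end{rem}

\section{Proof of the main results.}\label{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{main2}]
First, $\B$ is separable. Indeed, let $V_0$ be a neighbourhood of $\Omega$ with
relatively compact image. The closed linear span of $\R(V_0)$ is separable. For
$G\in\Omega$ it contains the image of $D_G\R$, which is dense by assumption B.
So we can take $\mathcal{E}$ and $\mu$ as in Section \ref{null}.

The set $\Theta_i=\R^{-i}W$ is closed in the open domain of $\R^i$, so it is a
countable union of closed subsets of $\B$. We check that it satisfies (H). Let
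$x\in\Theta_i$, and choose $G_0\in\Omega$ with $|\R^ix-G_0|\leq\eta$. Let
$\mathcal{U}$ be the set of linear maps $L\colon\K^n\to\B$ such that
$$|Lu-P_{G_0}Lu|<\epsilon\,|P_{G_0}Lu|\qquad\text{whenever }|u|=1.$$
These maps are injective and have image in $\Cone_{G_0}$. The set $\mathcal{U}$
is open, and it contains every isomorphism onto $E^u_{G_0}$. By assumption B,
the subspace $D_x\R^i(\mathcal{E})$ is dense in $\B$. So there is a linear map
$J\colon\K^n\to\mathcal{E}$ with $D_x\R^i\circ J\in\mathcal{U}$.

Choose an open neighbourhood $Y$ of $x$ such that
$D_z\R^i\circ J\in\mathcal{U}$ and $|\R^iz-G_0|<\rho$ for all $z\in Y$. For
every $y\in\B$, the map
$$g(t)=\R^i(y+Jt),\qquad\text{defined on }\{t\in\K^n\colon y+Jt\in Y\},$$
is a transversal family. Corollary \ref{zero} now gives (H).

By Lemma \ref{shy}, $\mu$ vanishes on all translates of each $\Theta_i$, and
hence on all translates of $\Theta=\bigcup_i\Theta_i$. So $\Theta$ is shy, and
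Lemma \ref{residual} gives all the remaining conclusions of both theorems.
\end{proof}

\begin{rem}
The sequence $(e_l)$ was an arbitrary absolutely summable sequence with dense
span. So in Theorem \ref{main} the set $\Theta$ is cube null. By Cs\"ornyei's
theorem \cite{cs} that cube null, Gaussian null and Aronszajn null Borel sets
coincide in separable Banach spaces, $\Theta$ is also null for every
nondegenerate Gaussian measure.
\end{rem}

\end{document}
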